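# Variational Auxiliary Subspace Corrections of Arbitrary Order at Fixed Circuit Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shallow adaptive circuit omits many excitations with small amplitudes, and a posteriori corrections try to recover their energy without deepening the circuit. Let $n$ be the number of spin orbitals and $g$ the total omitted amplitude per orbital. We show that diagonal, moment-based and linear-subspace corrections can leave an error of order $ng^2$, and that a quadratic correction can leave an error of order $ng^4$. We then construct, for every $s\ge4$, a correction with error $O(ng^s)$, provided that the ground state is gapped and that omitted excitations above a chosen rank have amplitude $O(g^s)$ per orbital. The corrected energy is an upper bound to the exact energy. It needs one predetermined round of Pauli measurements on the unchanged circuit, and its cost is polynomial at each fixed order and rank. No zeroth-order Hamiltonian, geometric locality or conditioning of the excitation metric is assumed. Without a gap, a fourth-order guarantee remains. All results are analytical.

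## I. Introduction

Variational and projective quantum eigensolvers [1,2] approximate molecular ground states by parameterized circuits. Their adaptive forms, ADAPT-VQE [3] and the selected projective quantum eigensolver (SPQE) [2], keep only the operators that pass a threshold. Tightening the threshold improves the energy but deepens the circuit.

Patra, Mukherjee, Halder, Mondal and Maitra [4] proposed keeping a shallow *principal* circuit and treating the remaining *auxiliary* operators by non-iterative auxiliary subspace corrections (ASC). The method was later extended to ADAPT-VQE [5]. Like related second-order corrections [6–8], it neglects the coupling between different auxiliary operators. Other approaches use Hamiltonian moments [9], or Krylov and excitation subspaces [10]. Quadratic unitary coupled cluster [11] keeps the full Hessian, but is not variational. To our knowledge, no fixed-depth correction has been proved accurate to arbitrary order in the omitted amplitudes, uniformly in system size, for a general correlated core.

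A unitary can also be applied to the Hamiltonian instead of the state. This is the idea behind canonical transformation theory [12], operator backpropagation [13] and classical surrogates of energy landscapes [14]. The difficulty is then to find the right unitary. An extensive energy lowering can be guaranteed for some reference states [15], but this does not bound the remaining error. Recent convergence proofs assume either a lower bound on the metric of the ansatz [16] or a total energy within half a gap of the ground state [17]. The first assumption fails for redundant operator pools. The second fails for large systems with a fixed error per orbital.

In this work we remove both assumptions and obtain a hierarchy of corrections, ASC($s$), of every order $s\ge4$. The main new step concerns gapped ground states. If a generator has small variance, then all derivatives of the energy along it are almost equally small, so flat directions cannot trap the calculation at any finite order. The supporting tools are known: local norms and truncated Magnus expansions [18], the variance–gap inequality [19], cluster-expansion weights [20], and the Frank–Wolfe method [21], used under a condition like that of Ref. [22].

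Section II defines the correction. Section III states its accuracy, compares it with earlier corrections and gives its cost. The proofs are in the appendices.

## II. Theory

### A. Principal–Auxiliary Decoupling and a Size-Independent Measure of the Auxiliary Component

We fix the number of electrons, and all operators below conserve it. Let $|\Psi_0\rangle$ and $E_0$ be the full configuration interaction (FCI) ground state and energy. The core state is $|\Psi_P\rangle=U_P|\Phi_0\rangle$, with energy $E_P$.

Reference [4] assigns to each auxiliary generator $\kappa_\alpha$ the amplitude $\theta_\alpha=\langle\Phi_\alpha|U_P^\dagger HU_P|\Phi_0\rangle/D_\alpha$, where $D_\alpha$ is the Møller–Plesset denominator. Its two schemes are

$$
\begin{aligned}
E^{(\mathrm I)}&=E_P+\sum_\alpha\theta_\alpha^2D_\alpha,\\
E^{(\mathrm{II})}&=E_P+\sum_\alpha\theta_\alpha^2\Big(2D_\alpha+\tfrac12\langle\Phi_0|[[H,\kappa_\alpha],\kappa_\alpha]|\Phi_0\rangle\Big).
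\end{aligned}\tag{1}
$$

Both rest on the smallness of the auxiliary amplitudes. We now state that premise in a form suited to large systems.

An operator is *supported* on a set $S$ of spin orbitals if it is a polynomial in $a_p,a_p^\dagger$ with $p\in S$. Operators with disjoint supports commute. The *strength* of $X$ at size $d$ is

$$
|X|_d=\min\ \max_p\sum_{S\ni p}\|X_S\|, \tag{2}
$$

where the minimum is over decompositions $X=\sum_SX_S$ with $X_S$ supported on $S$ and $1\le|S|\le d$. We drop the constant term of $H$ and fix $J\ge|H|_4$. Such a $J$ can be read from the one- and two-electron integrals.

An *auxiliary unitary* is a product $W=\prod_\mu e^{X_\mu}$, in any order, with $X_\mu$ anti-Hermitian and supported on $S_\mu$. It has *type* $(k,g,\eta)$ if, for every orbital $p$,

$$
\sum_{\mu:\,p\in S_\mu,\ |S_\mu|\le k}\|X_\mu\|\le g,
\qquad
\sum_{\mu:\,p\in S_\mu,\ |S_\mu|>k}\|X_\mu\|\le\eta . \tag{3}
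$$

For $X_\mu=\theta_\mu\kappa_\mu$, the norm is $|\theta_\mu|$ and $|S_\mu|$ is twice the excitation rank. The condition is local: the overlap of $W|\Psi_P\rangle$ with $|\Psi_P\rangle$ may be exponentially small in $n$.

We let $W$ act after the core, as in Ref. [5], and place no restriction on $U_P$. The ordering $U_PU_A$ of Ref. [4] corresponds to $W=U_PU_AU_P^\dagger$. If $U_A$ has type $(k,g,\eta)$, and the forward and backward light cones of each orbital under $U_P$ contain at most $\chi$ orbitals, then $W$ has type $(\chi k,\chi(g+\eta),\chi\eta)$.

### B. Principal-to-Auxiliary Mapping on a Commutator-Closed Pool and the Corrected Energy

Choose an order $s\ge4$, a size $k\ge4$ and an amplitude bound $g>0$. Put

$$
K=sk,\qquad \rho=\frac1{70K},\qquad q=\frac g\rho=70skg, \tag{4}
$$

and assume $q\le\frac12$.

We use a bookkeeping variable $z$. The auxiliary space $\mathfrak g$ consists of polynomials $A(z)=\sum_{j=1}^{s-1}z^jA_j$, where $A_j$ is anti-Hermitian and a sum of terms of size at most $jk$. Commutators are taken modulo $z^s$, so $\mathfrak g$ is a nilpotent Lie algebra. Define

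$$
\|A\|_*=2K\sum_{j=1}^{s-1}\rho^j|A_j|_{jk},
\qquad
\mathcal B=\{A\in\mathfrak g:\|A\|_*\le\tfrac1{16}\}. \tag{5}
$$

Each $A$ has a variational energy and a truncated transformed Hamiltonian,

$$
E(A)=\langle\Psi_P|e^{-A(g)}He^{A(g)}|\Psi_P\rangle,
\qquad
H_A(z)=e^{-\mathrm{ad}\,A(z)}H \bmod z^s, \tag{6}
$$

where $(\mathrm{ad}\,A)O=[A,O]$. Every term of $H_A$ involves at most $K$ orbitals. The correction has three steps.

- *Measurement.* Measure the $K$-orbital reduced density matrices of $|\Psi_P\rangle$ in one round. With the shot count of Appendix D and with high probability, this gives a linear functional $\omega$ such that
$$
|\omega(O_S)-\langle\Psi_P|O_S|\Psi_P\rangle|\le q^s\|O_S\|\qquad(|S|\le K). \tag{7}
$$
Set $F(A)=\omega(H_A(g))$. This is an explicit real polynomial in $A$.

- *Principal-to-auxiliary mapping.* Start from $A^{[0]}=0$. For $\ell=0,\dots,T-1$, with $T=\lceil q^{2-s}\rceil$, set
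$$
Y^{[\ell]}\in\arg\min_{Y\in\mathcal B}DF(A^{[\ell]})[Y],
\qquad
A^{[\ell+1]}=A^{[\ell]}+\tfrac{2}{\ell+2}\big(Y^{[\ell]}-A^{[\ell]}\big). \tag{8}
$$
Here $DF(A)[Y]$ is the directional derivative. Each minimization reduces to a linear program.

- *Corrected energy.* Report
$$
E^{(s)}=F(A^{[T]})+6nJq^s . \tag{9}
$$

The correction is non-iterative on the quantum processor, since all circuits are fixed beforehand and no auxiliary gate is applied. The classical mapping takes a predetermined number of steps, independent of $n$.

## III. Results and Discussion

### A. Accuracy of the corrected energy

**Theorem.** *Assume $q\le\frac12$ and Eq. (7).*

*(a) For every core, $E^{(s)}\ge E(A^{[T]})\ge E_0$.*

*(b) For every core and every $W$ of type $(k,g,0)$, with $E_W=\langle\Psi_P|W^\dagger HW|\Psi_P\rangle$,*

$$
E^{(s)}-E_0\le\tfrac43(E_W-E_0)+22\,nJq^4 . \tag{10}
$$

*(c) Suppose that the ground state is nondegenerate, with gap at least $\Delta\in(0,J]$ at the given electron number. Suppose also that $|\Psi_0\rangle=W|\Psi_P\rangle$ for some $W$ of type $(k,g,\eta)$. There is an absolute constant $C$ such that, if $\xi=Cs^8k^3(J/\Delta)^2g\le1$, then*

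$$
0\le E^{(s)}-E_0\le nJ\big(\xi^{\,s}+12sk\,\eta\big). \tag{11}
$$

The algorithm does not need to know $W$, $\eta$ or $\Delta$. Part (b) also applies at dissociation, where the gap may close, and to pools that cannot reach the FCI state.

With $J$ and $\Delta$ fixed, part (c) has the following consequences as $g\to0$, uniformly in $n$.

- If excitations of bounded rank reach the FCI state, then $\eta=0$ and the error is $O(ng^s)$ for every $s$. Taking $s$ as large as $\xi\le1/e$ allows gives an error of at most $nJ\exp(-cg^{-1/8})$, for some $c>0$.
- If all ranks occur, and those above rank $j$ have amplitude $O(g^j)$ per orbital as in the usual perturbative hierarchy, then $k=2s$ gives $O(ng^s)$.
- If $\eta$ decays only as a stretched exponential in $k$, then $k=\mathrm{polylog}(1/g)$ gives $O(ng^s\,\mathrm{polylog}(1/g))$.

In each case the error per orbital is bounded independently of system size. Only the omitted amplitudes need to be small. The electron interaction and the correlation in the core may be strong.

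### B. Comparison with earlier corrections on exactly solvable systems

Take $N_c$ noninteracting fragments, each with two electrons in three spatial orbitals. With $\pi_p^\dagger=a_{p\uparrow}^\dagger a_{p\downarrow}^\dagger$ and $\hat n_p=\hat n_{p\uparrow}+\hat n_{p\downarrow}$, let each fragment have the Hamiltonian

$$
-\hat n_0+\hat n_1+\hat n_2+t(\pi_1^\dagger\pi_2+\mathrm{h.c.})+g\sum_{a=1,2}(\pi_a^\dagger\pi_0+\mathrm{h.c.}),\qquad t=\pm1 . \tag{12}
$$

Let the core be the Hartree–Fock determinant. At $g=0$ a fragment has gap 1 in its whole Fock space, and the last term has norm at most $2g$. For $g\le\frac18$ we may therefore take $\Delta=\frac12$ and $J=3$.

The reference couples only to the symmetric pair excitation, which has excitation energy $4+t$ and coupling $\sqrt2g$. One rotation per fragment, of angle at most $\sqrt2g/3$, gives the exact state. Thus $W$ has type $(6,g,0)$, and ASC($s$) has error $O(ng^s)$. The correlation energy per fragment is

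$$
\frac{4+t-\sqrt{(4+t)^2+8g^2}}2=-\frac{2g^2}{4+t}+\frac{4g^4}{(4+t)^3}+O(g^6). \tag{13}
$$

*Diagonal corrections.* The nonzero residuals equal $g$ and their denominators equal $-4$. Both schemes in Eq. (1), the scheme of Ref. [5] and the Epstein–Nesbet correction give $-g^2/2$ per fragment. For $t=1$ this lies below FCI by $g^2/10+O(g^4)$.

The residuals, orbital energies and diagonal matrix elements do not depend on $t$. Any rule that uses only these data therefore errs by at least $2g^2/15-O(g^4)$ per fragment for one sign of $t$. No finite order of Møller–Plesset theory removes the $g^2$ error either, because it truncates the series $-\frac12g^2\sum_i(-t/4)^i$.

*Linear subspaces.* Suppose that at most $R$ fragments leave their reference configuration in any determinant of the subspace. If fragment $i$ does so with probability $p_i$, its coupling term has expectation at least $-4g\sqrt{p_i}$. Since $\sum_ip_i\le R$, the total energy gain is at most $4g\sqrt{RN_c}$. At fixed $R$, the recovered fraction of the correlation energy tends to zero as $N_c\to\infty$.

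*Moment corrections.* Fix the number $M$ of moments used. Take a probability measure with mass $1-g^2$ at 0 and the rest spread equally over $M+1$ points of $[4,5]$. Move the first atom to $cg^2$, and restore moments $0,\dots,M$ by changing the other masses. This is a Vandermonde system whose solution is $O(cg^2)$, so the masses stay positive for small $c=c(M)>0$.

Each of the two measures is the spectral measure of a unit vector for a real symmetric matrix. Diagonalizing that matrix on the complement of the vector gives diagonal entries $d_0=O(g^2)$ and $d_a\in[4-O(g^2),5]$, with couplings $r_a=O(g)$. Up to a constant, this is the pair block of Eq. (12) with $t=0$, $M+1$ virtual orbitals, orbital energies $d_p/2-1$ and couplings $r_a$.

For small $g$ both systems are gapped, with auxiliary amplitude $\arcsin g$. Their first $M$ Hamiltonian moments agree, yet their ground energies differ by $N_c\,cg^2$.

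*Quadratic correction.* For Eq. (12) with a singles-and-doubles pool, conservation of orbital parities and fragment charges decouples the pair excitations from the rest of the Hessian. The quadratic minimum is $-2g^2/(4+t)$ per fragment. By Eq. (13), this lies below FCI by an amount of order $g^4$.

| Correction | Error per orbital as $n\to\infty$ | Upper bound to $E_0$ |
|---|---|---|
| ASC and other diagonal schemes [4–8] | can be of order $g^2$ | no |
| Fixed number of moments [9,10] | can be of order $g^2$ | some variants |
| Linear subspace of fixed rank [10] | can be of order $g^2$ | yes |
| Quadratic, singles and doubles [11] | can be of order $g^4$ | no |
| ASC($s$), under (c) with $\eta=O(g^s)$ | always $O(g^s)$ | yes |

### C. Resource estimates and limitations

Every circuit is $U_P$ followed by single-qubit basis rotations. For failure probability $\epsilon$, the number of shots is $n^{O(sk)}q^{-2s}\log(2/\epsilon)$, and the classical cost is $n^{O(sk)}q^{-O(s)}$. For finite-range Hamiltonians and auxiliary operators, $O(n\log n)$ shots suffice at fixed $s,k,g,\epsilon$ (Appendix D).

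This is more measurement than Eq. (1) needs. Section III B shows that some additional data are unavoidable if the $g^2$ error is to be removed.

The constants are worst-case and have not been optimized. For $s=k=4$, the condition $q\le\frac12$ already requires $g\le1/2240$. The theorem establishes the order of the error and its independence of system size, but it does not predict numerical gains for the molecules and thresholds of Ref. [4]. The bounds hold for Coulomb Hamiltonians in any finite orthonormal basis, although $J$ may then grow with $n$. Shot noise is included in the analysis, and gate noise is not.

## IV. Conclusion and Future Outlook

For a gapped system, the energy omitted by a shallow core can be recovered to any order in the auxiliary amplitudes without adding an entangling gate. The corrected energy is an upper bound, its error bound is extensive, and its cost is polynomial at each order. Diagonal, moment and linear-subspace corrections remain second order in the worst case.

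It is open whether the stretched-exponential remainder can be removed at fixed $g$ and polynomial cost, and whether fourth order can be exceeded without a gap. Numerical tests with screened pools are also needed.

## Appendix A: Local estimates for commutators and auxiliary unitaries

### 1. Commutators

Only overlapping terms contribute to a commutator. A term of $[X,Y]$ contains $p$ only if one of its two parent terms does, so

$$
|[X,Y]|_{d+d'}\le2(d+d')|X|_d|Y|_{d'} . \tag{A1}
$$

Also $\sum_S\|X_S\|\le n|X|_d$ for a minimizing decomposition. Commuting with $Y$ multiplies this sum by at most $2d|Y|_{d'}$. For operators of size at most $K$, the $i$-th commutator acts on terms of size at most $iK$. Therefore

$$
\|[X_m,\dots[X_1,X_0]\dots]\|\le n|X_0|_K\;m!\prod_{i=1}^m2K|X_i|_K . \tag{A2}
$$

For $O(z)=\sum_{j=0}^{s-1}z^jO_j$, put $\|O\|_\circ=\sum_j\rho^j|O_j|_{(j+1)k}$. Modulo $z^s$ no size exceeds $K$, so Eq. (A1) gives

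$$
\|[A,A']\|_*\le\|A\|_*\|A'\|_*,\qquad\|[A,O]\|_\circ\le\|A\|_*\|O\|_\circ . \tag{A3}
$$

The $m$-th derivative of $H_A$ in a direction $V\in\mathfrak g$ is divisible by $z^m$. By Eq. (A3), its $\circ$-norm is at most $J\|V\|_*^me^{\|A\|_*}$. Equation (7) gives $|\omega(O_S)|\le2\|O_S\|$, and so

$$
|D^mF(A)[V,\dots,V]|\le2nJ\,(q\|V\|_*)^m\,e^{\|A\|_*}. \tag{A4}
$$

### 2. Truncation

We use Cauchy's estimate in the following form. If an entire function is bounded by $M$ on $|z|\le\rho$, then at $z=g$ its Taylor terms of degree at least $s$ sum to at most $2Mq^s$.

Let $\|A\|_*\le\frac12$. By Eq. (A2), $\|e^{-A(z)}He^{A(z)}\|\le nJ\sum_m\|A\|_*^m\le2nJ$ on this disc. Truncation therefore costs at most $4nJq^s$. Replacing exact expectation values by $\omega$ costs at most $e^{1/2}nJq^s$. Hence

$$
|F(A)-E(A)|\le6nJq^s\qquad(\|A\|_*\le\tfrac12). \tag{A5}
$$

### 3. Products

Let $W$ have type $(k,g,\eta)$. Delete its factors of size above $k$, multiply the other generators by $z/g$, and call the product $W_0(z)$. We claim that, for $|S|\le K$ and $|z|\le\rho$,

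$$
\|W_0(z)^{\pm1}O_SW_0(z)^{\mp1}\|\le3\|O_S\|, \tag{A6}
$$

$$
\|WO_SW^\dagger-W_0(g)O_SW_0(g)^\dagger\|\le6K\eta\|O_S\|. \tag{A7}
$$

To prove this, conjugate by one factor at a time and keep a list of terms. Suppose the next generator has support $S_\mu$ and norm $x$. Every term $O_{S'}$ stays on the list. If $S'$ meets $S_\mu$, we add one term supported on $S'\cup S_\mu$, of norm at most $(e^{2x}-1)\|O_{S'}\|$.

Let $x_p\le\rho$ be the total norm of the generators containing $p$ that have not yet been applied. Give each set the weight

$$
\lambda(S')=\prod_{p\in S'}e^{1/K+4x_p}.
$$

Since $|S_\mu|\le K/4$, we have $\lambda(S_\mu)\le2$. Applying the factor multiplies the weight of every set that meets $S_\mu$ by at most $e^{-4x}$. Because $1+2(e^{2x}-1)\le e^{4x}$, the sum $\sum\lambda(S')\|O_{S'}\|$ never increases.

Initially this sum is at most $e^{1+4/70}\|O_S\|\le3\|O_S\|$. The final list therefore satisfies

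$$
\sum\|O_{S'}\|\le3\|O_S\|,\qquad\sum|S'|\,\|O_{S'}\|\le3K\|O_S\| .
$$

The first inequality proves Eq. (A6).

For Eq. (A7), delete the large factors one at a time, in the order in which they act. Deleting $e^{X_\mu}$ changes the result by at most $2\|X_\mu\|\sum_{S'\cap S_\mu\ne\emptyset}\|O_{S'}\|$. The sum runs over the list at that stage, which is part of the final list. Summing over $\mu$ gives at most $2\eta\cdot3K\|O_S\|$.

### 4. Logarithm

Let $A^W=\log W_0(z)\bmod z^s$. Treat each generator $X_\mu/g$ as a free letter. Every word has a coefficient in $[0,1]$ in the product of exponentials. A word of length $j$ can be cut into nonempty pieces in $2^{j-1}$ ways, so its coefficient in the logarithm has modulus at most $2^{j-1}$.

By the Dynkin–Specht–Wever theorem [23], the degree-$j$ part of the logarithm is unchanged when each word is replaced by $1/j$ times its nested commutator. The counting behind Eq. (A1) applies term by term and contributes at most $2K$ per bracket. Hence $|A^W_j|_{jk}\le(4K)^{j-1}$. It follows that $A^W\in\mathfrak g$ and

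$$
\|A^W\|_*\le\frac{2K\rho}{1-4K\rho}\le\frac1{32}. \tag{A8}
$$

## Appendix B: Commutator expectation values in a gapped ground state

Write $\langle\cdot\rangle_0$ for the expectation value in $|\Psi_0\rangle$.

**Lemma.** *Assume the gap condition of part (c). Let $b$ be anti-Hermitian with $2K|b|_K\le\tau$, and put $c_m=\langle(-\mathrm{ad}\,b)^mH\rangle_0$. Let $L$ be a power of two, and suppose that*

$$
w=6e^3L^{9/2}\,\tau\,(2KJ/\Delta)^2\le1 .
$$

*Then*

$$
\sum_{m=2}^{s-1}\frac{m-1}{m!}\,c_m\ \ge\ -nJw^L . \tag{B1}
$$

*Proof.* Put $h=H/(2KJ)$, $x=ib/\tau$, $\delta=\Delta/(2KJ)$ and $\nu=n/(2K)$. Let $\gamma_m$ be the largest value of $|\langle[y_m,\dots[y_1,y_0]\dots]\rangle_0|$ over all choices $y_i\in\{h,x\}$. Equation (A2) gives

$$
\gamma_m\le\nu\,m! . \tag{B2}
$$

Let $\sigma(Q)=\|(Q-\langle Q\rangle_0)|\Psi_0\rangle\|$. For Hermitian $Q$ we have $\langle[Q,[h,Q]]\rangle_0=2\langle Q(h-\langle h\rangle_0)Q\rangle_0$. The gap therefore gives

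$$
\langle[Q,[h,Q]]\rangle_0\ge2\delta\,\sigma(Q)^2 . \tag{B3}
$$

For anti-Hermitian $Q$ the same bound holds for the absolute value.

Now let $Q$ be a nested commutator of $m$ letters from $\{h,x\}$. By the Jacobi identity, $\mathrm{ad}\,Q$ is a signed sum of $2^{m-1}$ products of $m$ maps $\mathrm{ad}\,h$ or $\mathrm{ad}\,x$. Thus $[Q,[h,Q]]$ is a signed sum of $2^{m-1}$ nested commutators of $2m+1$ letters, and

$$
\sigma(Q)^2\le2^{m-2}\gamma_{2m}/\delta .
$$

Since $|\Psi_0\rangle$ is an eigenstate, $\langle[h,Q]\rangle_0=0$. By Cauchy–Schwarz, $|\langle[x,Q]\rangle_0|\le2\sigma(x)\sigma(Q)$. With $v=\sigma(x)^2/\delta$, we obtain

$$
\gamma_m^2\le2^m\,v\,\gamma_{2m}\qquad(m\ge1). \tag{B4}
$$

If $v=0$, every $c_m$ with $m\ge1$ vanishes and we are done. Otherwise Eq. (B4) reads $\gamma_m/v\le2^{m/2}(\gamma_{2m}/v)^{1/2}$. Applying it $\log_2L$ times gives $\gamma_m/v\le L^{m/2}(\gamma_{mL}/v)^{1/L}$. Equation (B2) and $(mL)!\le(mL)^{mL}$ then give

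$$
\gamma_m\le v^{1-1/L}\,\nu^{1/L}\,(mL^{3/2})^m . \tag{B5}
$$

Thus every higher derivative is controlled by almost the first power of the variance.

By Eq. (B3), the $m=2$ term of Eq. (B1) is at least $2KJ\tau^2\delta^2v$. For $m\ge3$ we use $|c_m|\le2KJ\tau^m\gamma_m$ and $m^m/m!\le e^m$. The number $y=eL^{3/2}\tau$ is at most $\frac12$ because $w\le1$, so

$$
\sum_{m\ge3}(m-1)y^m\le6y^3=\tau^2\delta^2w .
$$

The left side of Eq. (B1) is therefore at least

$$
2KJ\tau^2\delta^2\Big[v-v^{1-1/L}(w^L\nu)^{1/L}\Big]\ \ge\ -2KJ\tau^2\delta^2w^L\nu\ \ge\ -nJw^L .
$$

The middle step uses the fact that a weighted geometric mean of two nonnegative numbers is at most their sum. ∎

## Appendix C: Derivation of the energy bounds

### 1. Upper-bound property and convergence criterion

All iterates lie in the convex set $\mathcal B$. Part (a) follows from Eq. (A5) and the variational principle.

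Suppose that a number $E_*$ has the following property:

$$
\text{for each }A\in\mathcal B\text{ there is }Y\in\mathcal B\text{ with }DF(A)[A-Y]\ge F(A)-E_* . \tag{C1}
$$

By Eq. (A4), the second derivative of $F$ along any segment of $\mathcal B$ is at most $nJq^2$. Put $\varepsilon_\ell=F(A^{[\ell]})-E_*$ and $\alpha=2/(\ell+2)$. Equations (8) and (C1) give

$$
\varepsilon_{\ell+1}\le(1-\alpha)\varepsilon_\ell+\tfrac12\alpha^2nJq^2 .
$$

Since $\alpha=1$ at the first step, induction gives $\varepsilon_\ell\le2nJq^2/(\ell+2)$ for $\ell\ge1$. Hence

$$
E^{(s)}\le E_*+8nJq^s . \tag{C2}
$$

It remains to verify Eq. (C1) with a suitable $E_*$.

### 2. Part (b)

Take $Y=A^W$, and put $f(t)=F(A^W+t(A-A^W))-E_0$. Every cubic polynomial $P$ satisfies

$$
P'(1)-P(1)+\tfrac43P(0)=\tfrac14P(-1)+\tfrac1{12}P(3), \tag{C3}
$$

as one checks on $1,t,t^2,t^3$. For $t^m$ with $m\ge4$, the two sides differ by at most $3^m$. Since $\|A-A^W\|_*\le\frac3{32}$, Eq. (A4) shows that $f$ satisfies Eq. (C3) up to an error of $nJq^4$.

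At $t=-1$ and $t=3$ the argument of $F$ has norm below $\frac12$. Equation (A5) and the variational principle give $f(-1),f(3)\ge-6nJq^s$. Equations (A6) and (7), with Cauchy's estimate, give $f(0)\le E_W-E_0+8nJq^s$.

Since $f'(1)=DF(A)[A-Y]$, Eq. (C1) holds with

$$
E_*=E_0+\tfrac43(E_W-E_0)+13nJq^s+nJq^4 .
$$

Equation (C2) and $q^s\le q^4$ prove Eq. (10).

### 3. Part (c)

*Transfer to the exact ground state.* Put $\zeta=7q^s+6K\eta$. For any polynomial $O(z)$ as in Appendix A,

$$
\Big|\omega(O(g))-\big\langle(e^{\mathrm{ad}A^W}O)(g)\big\rangle_0\Big|\le\zeta\,n\|O\|_\circ , \tag{C4}
$$

where the exponential is taken modulo $z^s$. Indeed, $\langle\Psi_P|O|\Psi_P\rangle=\langle WOW^\dagger\rangle_0$, and there are three errors, each in units of $n\|O\|_\circ$:

- Sampling contributes $q^s$, by Eq. (7).
- Replacing $W$ by $W_0(g)$ contributes $6K\eta$, by Eq. (A7).
- Truncating $W_0(z)O(z)W_0(z)^{-1}$ contributes $6q^s$, by Eq. (A6) and Cauchy's estimate.

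Define $G(A)=\langle(e^{\mathrm{ad}A^W}H_A)(g)\rangle_0$. Apply Eq. (C4) to $H_A$ and to its first derivative. For $A\in\mathcal B$ and $\|V\|_*\le\frac18$, this gives

$$
|F(A)-G(A)|+|DF(A)[V]-DG(A)[V]|\le2\zeta nJ . \tag{C5}
$$

*A feasible direction.* Write $X\star X'=\log(e^Xe^{X'})$ for the Baker–Campbell–Hausdorff product in $\mathfrak g$. Under Eq. (A3), Dynkin's series is majorized degree by degree by $-\log(2-e^u)$, where $u=\|X\|_*+\|X'\|_*$ [23]. In particular, $\|X\star X'-X-X'\|_*\le2u^2$ for $u\le\frac14$.

Fix $A\in\mathcal B$, and set

$$
B=A\star(-A^W),\qquad A_t=(tB)\star A^W .
$$

This path runs from $A^W$ at $t=0$ to $A$ at $t=1$. By the formula for the derivative of the exponential map, its velocity at $t=1$ is

$$
V=\frac{\mathrm{ad}A}{e^{\mathrm{ad}A}-1}\,B .
$$

Taking $u=\frac3{32}$ gives $\|B-A+A^W\|_*\le\frac9{512}$, and so $\|B\|_*\le\frac18$. The $m$-th Taylor coefficient of $x/(e^x-1)$ has modulus at most $2^{-m}$. Hence $\|V-B\|_*\le\|A\|_*\|B\|_*\le\frac1{128}$.

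The point $Y=A-V$ therefore satisfies

$$
\|Y\|_*\le\tfrac1{32}+\tfrac9{512}+\tfrac1{128}<\tfrac1{16}.
$$

Thus $Y\in\mathcal B$ and $\|V\|_*\le\frac18$. This step is the reason for closing the pool under commutators.

*Descent.* Modulo $z^s$ we have $e^{\mathrm{ad}A^W}e^{-\mathrm{ad}A_t}=e^{-t\,\mathrm{ad}B}$. Hence

$$
G(A_t)-E_0=\sum_{m=1}^{s-1}\frac{t^m}{m!}\,\tilde c_m ,
$$

where $\tilde c_m$ is $\langle(-\mathrm{ad}\,B(z))^mH\rangle_0$, reduced modulo $z^s$ and evaluated at $z=g$. Differentiating at $t=1$ gives

$$
DG(A)[V]-\big(G(A)-E_0\big)=\sum_{m=2}^{s-1}\frac{m-1}{m!}\,\tilde c_m . \tag{C6}
$$

Let $b=B(g)$, so that $2K|b|_K\le q/8$. Equation (A2) and Cauchy's estimate give $|\tilde c_m-c_m|\le2nJ\,m!\,8^{-m}q^s$. Replacing $\tilde c_m$ by $c_m$ thus changes Eq. (C6) by at most $nJq^s$.

Apply the Lemma with $\tau=q/8$ and with $L$ the power of two in $[s,2s)$. Then $w=O\big(s^{15/2}k^3(J/\Delta)^2g\big)$. Choose $C$ so that $w\le\xi/2$ and $3q\le\xi/2$. In particular $w\le1$, so $w^L\le w^s$.

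Equations (B1), (C5) and (C6) now establish Eq. (C1) with $E_*=E_0+nJ(w^s+q^s+2\zeta)$. By Eq. (C2), and since $23\le3^s$,

$$
E^{(s)}-E_0\le nJ\big(w^s+23q^s+12K\eta\big)\le nJ\big(\xi^s+12sk\eta\big).\qquad∎
$$

## Appendix D: Measurement overhead and classical cost

An operator supported on $S$ is a combination of at most $4^{|S|}$ Hermitian Majorana monomials, which are orthonormal under the normalized trace. By Cauchy–Schwarz, the absolute values of its coefficients sum to at most $2^{|S|}\|O_S\|$. Equation (7) therefore holds if every even monomial on at most $K$ orbitals is estimated to within $2^{-K}q^s$.

There are at most $(4n)^K$ such monomials, and each is a Pauli string under the Jordan–Wigner mapping. By Hoeffding's inequality and a union bound,

$$
(4n)^K\Big\lceil2\cdot4^Kq^{-2s}\ln\frac{2(4n)^K}{\epsilon}\Big\rceil \tag{D1}
$$

shots give Eq. (7) with probability at least $1-\epsilon$.

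In the same basis, $F$ and its gradient take $n^{O(K)}$ arithmetic operations. To solve the minimization in Eq. (8), consider each order $j$ and each set $S$ with $|S|\le jk$. Let $m_{jS}$ be the maximum of $-DF(A)[z^jY_S]$ over anti-Hermitian $Y_S$ supported on $S$ with $\|Y_S\|\le1$. This is the trace norm of a matrix of dimension $2^{|S|}$, and diagonalizing that matrix gives a maximizer $Y_{jS}$.

It remains to maximize $\sum m_{jS}x_{jS}$ over the variables $x_{jS}$ and $\beta_j$, subject to

$$
x_{jS}\ge0,\qquad\sum_{S\ni p}x_{jS}\le\beta_j\ \ \text{for all }p,j,\qquad2K\sum_j\rho^j\beta_j\le\tfrac1{16}.
$$

This is a linear program of size $n^{O(K)}$. The required minimizer is $Y=\sum z^jx_{jS}Y_{jS}$.

Finally, suppose that the orbitals lie on a lattice of bounded density, and that the terms of $H$ and the factors of size at most $k$ have diameter at most $R$. Restrict the terms of $A_j$ to diameter $jR$ and those of $O_j$ to diameter $(j+1)R$. Commutators respect these restrictions, so the proofs are unchanged. Only $O(n)$ monomials then occur, and the shot count is $O(n\log n)$ when the other parameters are fixed.
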